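# One-loop binding of BPS vortices for arbitrary winding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-loop vacuum polarization energy $E(n)$ of Abrikosov-Nielsen-Olesen vortices in four-dimensional scalar electrodynamics with equal Higgs and gauge pole masses. Binding of these vortices has so far been inferred from numerical data for $n\le4$. We prove that $E(n)<nE(1)$ for every $n\ge2$. We also show that $E(n)=\epsilon n+\sigma\sqrt n+o(\sqrt n)$ with $\sigma>0$, and obtain $\epsilon\approx-0.1513\,e^2v^2$ in closed form. The term $\epsilon n$ is a lower bound for any arrangement of $n$ vortices. The quantum energy of the unit vortex is negative, and we determine it to about two percent.

## I. Introduction

Magnetic flux penetrates the broken phase of scalar electrodynamics in the form of Abrikosov-Nielsen-Olesen (ANO) vortices [1], which model both cosmic strings and flux lines in superconductors. The ratio of the scalar and gauge masses decides whether vortices merge or separate. At the Bogomolny-Prasad-Sommerfield (BPS) point [2] the masses coincide, and all arrangements of $n$ vortices have the same classical energy [3]. The decision then falls to the vacuum polarization energy (VPE).

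Baacke and Kevlishvili computed the VPE of the unit vortex numerically [4]. A truncated heat kernel expansion for $n\le5$, with its own subtraction prescription, indicated weak repulsion [5]. The work closest to ours is that of Graham and Weigel [6], who kept the two pole masses equal and evaluated scattering data for $n\le4$. They found binding, with a VPE roughly proportional to $n-1$. Their sequel [7] covers the same winding numbers with different renormalization conditions. In $2+1$ dimensions, Ferreirós and González-Arroyo obtained analytic results on a torus by expanding about a uniform magnetic field [8]. Large-$n$ vortices are well understood classically, as a region of uniform field surrounded by a wall [9].

We adopt the renormalization conditions of Ref. [6] and treat all $n$ analytically. Let $E(n)$ be the VPE per unit length of the axially symmetric vortex, $e$ the charge and $v$ the vacuum expectation value. Our main result is

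$$
E(n)<nE(1)-\frac{n\,e^2v^2}{2000\pi}\qquad\text{for all } n\ge2 . \tag{1}
$$

Every BPS solution with winding number $n$, symmetric or not, obeys

$$
E_{\rm VPE}\ge\epsilon n+\frac{e^2}{80\pi^2}\int d^2x\,|D\Phi|^2,\qquad
\epsilon=-\frac{e^2v^2}{4\pi}\left[\frac{7\pi}{2\sqrt3}-\frac{43}{9}-2\zeta'(-1)\right]. \tag{2}
$$

The constant $\epsilon$ is optimal, because

$$
E(n)=\epsilon n+\sigma\sqrt n+o(\sqrt n),\qquad \sigma\ge\frac{e^2v^2}{60\pi}. \tag{3}
$$

Finally,

$$
-0.1283<\frac{E(1)}{e^2v^2}<-0.1231 . \tag{4}
$$

These results confirm the sign of the binding energy in Ref. [6] but exclude its numerical values, a point we discuss in Sec. VII.

The derivation starts from the known factorization of the fluctuation operator [5,10,11]. We use it to write the VPE as an average over Brownian loops that involves only the magnetic field. This avoids the singular gauge and the partial wave sum, and the average can be estimated by convexity.

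## II. ANO vortices

The Lagrangian is

$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+|D_\mu\Phi|^2-\tfrac\lambda4\left(|\Phi|^2-v^2\right)^2,\qquad\lambda=2e^2 .
$$

We measure lengths in units of $1/M$, where $M=\sqrt2ev$, absorb $e$ into the gauge field, and define

$$
\phi=\Phi/v,\qquad w=1-|\phi|^2,\qquad D_\pm=D_1\pm iD_2,\qquad\langle f\rangle=\frac1{4\pi}\int d^2x\,f .
$$

The BPS equations are $D_+\phi=0$ and $b=w/2$, where $b$ is the magnetic field. Their solutions have $0<w\le1$ and $\langle w\rangle=n$, and approach the vacuum exponentially [3]. Away from the zeros of $\phi$, the function $u=\ln|\phi|^2$ obeys $\Delta u=-w$. Integrating this equation against $|\phi|^2$ and $|\phi|^4$ gives

$$
\langle|D\phi|^2\rangle=\tfrac12\langle w(1-w)\rangle,\qquad\langle|\nabla w|^2\rangle=\tfrac12\langle w(1-w)^2\rangle . \tag{5}
$$

For the symmetric vortex let $g$ be the fraction of the flux outside radius $r$. In terms of $s=r^2/4n$,

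$$
\frac{dg}{ds}=-w,\qquad\frac{dw}{ds}=-\frac{n(1-w)g}{s}. \tag{6}
$$

Both functions decrease from one to zero, so we may regard $g$ as a function of $w$. The moments we need are then linear in $g$, up to constants:

$$
\mu_k=\frac{\langle w^k\rangle}n=1-(k-1)\int_0^1w^{k-2}g\,dw,\qquad
T_j=\frac{\langle w^j|\nabla w|^2\rangle}n=\int_0^1w^j(1-w)g\,dw . \tag{7}
$$

We require three properties of the profiles. The first is that the flux concentrates as $n$ grows,

$$
g_n(s)\le g_m(s)\qquad\text{for } n>m. \tag{8}
$$

Indeed, at a positive maximum of $g_n-g_m$ we would have $w_n=w_m=w$, and the second derivative $(1-w)(ng_n-mg_m)/s$ would be positive.

The second property holds for $n=1$. Differentiating $-\Delta w=(1-w)(|\nabla u|^2-w)$ and integrating against $\nabla w$ yields

$$
\langle(\Delta w)^2\rangle=\Big\langle|\nabla w|^2\Big[4w-1+\frac{g(1-g)}s\Big]\Big\rangle\le5T_1-T_0 . \tag{9}
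$$

For the inequality, note that $y=sw-g(1-g)$ vanishes at $s=0$ and at infinity. At a negative minimum, $y'=2w(1-g)-(1-w)g=0$ would imply $y''=w+w^2-2g(1-g)/s<w^2-w<0$. Hence $y\ge0$.

The third property is a comparison principle. Take a trial function $G(w)$ with $G'>0$ and $G(1)=1$, and set

$$
Y=\frac{n(1-w)GG'}{w},\qquad R=-\frac{wY'}{G'} .
$$

By Eq. (6), $d=g-G(w)$ satisfies $d_s=(w/s)(Yg/G-s)$. At a stationary point with $G>0$ it follows that

$$
d_{ss}=\frac ws\left[R\,\frac gG-1+\frac{Yw\,d}{G^2}\right].
$$

If $R\ge1$ and $G(0)\ge0$, a positive maximum of $d$ is impossible and $g\le G$. If $R\le1$ and $G(0)\le0$, a negative minimum is impossible and $g\ge G$.

For $n=1$ we choose $G_\gamma=(1+\gamma)w^{2/3}-\gamma$. With $z=w^{1/3}$,

$$
R-1=\frac{1-z}{3z^3}\left[z^2(1-z)(2+z)-\gamma\,(4+4z+2z^2+z^3+z^4)\right].
$$

The bracket is positive for $\gamma=0$. For $\gamma=1/18$ it equals $[34z^2-(1+z)(4+19z^3)]/18$, which is negative because $(1+z)(4+19z^3)\ge4\sqrt{76}\,z^2$.

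For $n=2$ we choose $G_*=1-h/2-h^2/4-h^3/7$, with $h=\sqrt{1-w}$. Then

$$
R-1=\frac{h^2P(h)}{28w(7+7h+6h^2)},\qquad P=287-448h-203h^2+178h^3+210h^4+96h^5 .
$$

Put $y=h-5/7$ and divide $P$ by $y^2$. The quotient is a cubic in $h$ with positive coefficients and constant term above $512$, and the remainder is $0.811\ldots-34.48\ldots\,y$. Thus $P\ge512y^2-35|y|+0.8>0$. Since $R$ is proportional to $n$, the same function serves for all larger $n$. Altogether,

$$
G_{1/18}\le g\le G_0\quad(n=1),\qquad\qquad g\le G_*\quad(n\ge2). \tag{10}
$$

## III. Quantum theory

In the background gauge of Ref. [6], the ghosts cancel the temporal and longitudinal gauge modes. Two complex fields remain, the Higgs fluctuation and a combination of the transverse gauge fluctuations. With a suitable constant relative phase, their fluctuation operator is

$$
\mathcal H=\begin{pmatrix}-D^2+1-\frac32w&-D_-\phi\\-(D_-\phi)^*&-\Delta+1-w\end{pmatrix}=\mathcal D^\dagger\mathcal D,\qquad
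\mathcal D=\begin{pmatrix}D_+&\phi\\\phi^*&\partial_1-i\partial_2\end{pmatrix}.
$$

The partner operator is diagonal [5,10,11],

$$
\mathcal D\mathcal D^\dagger={\rm diag}\,(1+P_-,\;-\Delta+1-w),\qquad P_\mp=-D_\mp D_\pm=-D^2\mp b .
$$

Below, a trace means the spatial integral of a difference of heat kernels at coincident points. For two partner operators, the $t$-derivative of this difference is the divergence of a gauge-invariant current that decays exponentially. The trace therefore equals its limit as $t\to0$, which gives the standard index formulas [5,10]

$$
{\rm Tr}\big(e^{-t\mathcal D^\dagger\mathcal D}-e^{-t\mathcal D\mathcal D^\dagger}\big)={\rm Tr}\big(e^{-tP_-}-e^{-tP_+}\big)=\langle w\rangle=n . \tag{11}
$$

Let $\omega_\tau$, $0\le\tau\le t$, be a Brownian loop that starts and ends at the origin, and let $\mathbb E$ denote the loop average. Each component has variance $2tq$, where throughout $q=\xi(1-\xi)$ and here $\xi=\tau/t$. For the loop based at $x$ define

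$$
S=\int_0^tw(x+\omega_\tau)\,d\tau\in[0,t],\qquad\Theta=\oint A\circ d\omega,
$$

the latter being a Stratonovich integral. By the Feynman-Kac-Itô formula [12], the diagonal heat kernels of $-\Delta-w$ and $P_\mp$ are $\mathbb E\,e^S/4\pi t$ and $\mathbb E[e^{\pm S/2}\cos\Theta]/4\pi t$.

Using Eq. (11) and $\langle\mathbb ES\rangle=nt$, the vacuum-subtracted heat trace of the four real fields becomes

$$
K(t)=2n+3ne^{-t}+\frac{2e^{-t}}t\langle\mathbb E\,\mathcal G\rangle,\qquad
\mathcal G=\big(e^S-1-S\big)+\big(e^{-S/2}\cos\Theta-1+\tfrac S2\big). \tag{12}
$$

The second index formula can also be written as

$$
\big\langle\mathbb E\big[\sinh\tfrac S2\cos\Theta-\tfrac S2\big]\big\rangle=0 . \tag{13}
$$

The second moments are the usual two-point form factors [13],

$$
\langle\mathbb ES^2\rangle=t^2\int_0^1d\xi\,\langle we^{tq\Delta}w\rangle,\qquad
\langle\mathbb E\Theta^2\rangle=\frac{t^2}4\int_0^1d\xi\,(1-4q)\langle we^{tq\Delta}w\rangle . \tag{14}
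$$

Jensen's inequality gives $\langle\mathbb ES^k\rangle\le t^k\langle w^k\rangle$.

To estimate $\Theta$ we use the radial gauge about the base point. For a function $f$ of the displacement $y$ from that point, set

$$
A_f(y)=\tfrac12(-y_2,y_1)\int_0^1\nu f(\nu y)\,d\nu,\qquad
Z[f]=\tfrac12\int_0^tf(\omega_\tau)\,d\tau+i\oint A_f\circ d\omega ,
$$

so that $Z[w(x+\cdot)]=S/2+i\Theta$. The drift of the loop is radial and thus orthogonal to $A_f$. The Itô integral $N_\tau=\int_0^\tau A_f\cdot d\omega$ is therefore a martingale, with quadratic variation $2\int|A_f|^2d\tau$.

Following Lyons and Zheng [14], we write the Stratonovich integral as half the difference of the Itô integrals along the loop and along its reverse. These have the same distribution, so the $L^p$ norms of the flux are bounded by those of $N_t$. For real $f$ this gives

$$
\mathbb E|Z[f]|^2\le\int_0^td\tau\;\mathbb E\left[\tfrac t4f(\omega_\tau)^2+2|A_f(\omega_\tau)|^2\right]. \tag{15}
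$$

If $|f|\le|y_1|^j$, then $|A_f|\le|y||y_1|^j/(2j+4)$. Gaussian integration bounds the right side of Eq. (15) by

$$
\tfrac13t^2,\qquad\tfrac{61}{540}t^3,\qquad\tfrac{37}{280}t^4\qquad\text{for } j=0,1,2. \tag{16}
$$

We also need a fourth moment for $f=w(x+\cdot)$. Let $\|X\|^4=\langle\mathbb E|X|^4\rangle$. Minkowski's inequality gives $\|A_f(\omega_\tau)\|^4\le\mathbb E|\omega_\tau|^4\langle w^4\rangle/256=t^2q^2\langle w^4\rangle/8$. Itô's formula gives $\partial_\tau\|N_\tau\|^4\le12\|N_\tau\|^2\|A_f(\omega_\tau)\|^2$. Integrating over $\tau$, we find

$$
\langle\mathbb E\Theta^4\rangle\le\tfrac18t^4\langle w^4\rangle . \tag{17}
$$

## IV. Vacuum polarization energy

Integration over the frequency and the momentum along the string gives

$$
E_{\rm VPE}=-\frac{M^2}{8\pi}\int_0^\infty\frac{dt}{t^2}\,\big[K(t)-K_{\rm CT}(t)\big].
$$

For a general static background, the terms of $K$ up to second order in $w$, $D\phi$ and $b$ are [13]

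$$
e^{-t}\Big\langle5w+t\int_0^1d\xi\,\Big[\tfrac{13}4\,we^{tq\Delta}w+4(D_j\phi)^*e^{tqD^2}D_j\phi-(1-4q)\,be^{tq\Delta}b\Big]\Big\rangle .
$$

The conditions of Ref. [6] remove the tadpole and subtract each form factor on the mass shell, so that both pole masses remain equal to $M$. Accordingly, $K_{\rm CT}$ is this expression with $\Delta$ and $D^2$ replaced by one.

Relative to subtraction at zero momentum, these conditions add the energy

$$
e^2v^2\Big\langle\Big(\frac1\pi-\frac1{2\sqrt3}\Big)\Big(2|D\phi|^2+\frac{13}8w^2\Big)+\frac{4b^2}{144}\Big(\frac{16}\pi-3\sqrt3\Big)\Big\rangle .
$$

This agrees with $E^{(0)}_{\rm CT}$ of Ref. [6], once the $2\sqrt3$ printed there is read as $1/(2\sqrt3)$, as its tabulated values require.

For BPS solutions, Eq. (5) reduces the counterterm to

$$
K_{\rm CT}=e^{-t}\Big[5n+t\int_0^1d\xi\,e^{tq}\big(2n+(1+q)\langle w^2\rangle\big)\Big].
$$

We subtract this from Eq. (12) and integrate the terms proportional to $n$, using $\int_0^1d\xi\,\ln(1-q)=\pi/\sqrt3-2$. The exact one-loop result is

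$$
E_{\rm VPE}=-\frac{e^2v^2}{4\pi}\left[\Big(\frac{2\pi}{\sqrt3}-2\Big)n+\mathcal F\right], \tag{18}
$$

$$
\mathcal F=2\int_0^\infty\frac{dt}{t^3}\,e^{-t}\Big\langle\mathbb E\,\mathcal G-\frac{t^2w^2}2\int_0^1d\xi\,(1+q)e^{tq}\Big\rangle . \tag{19}
$$

We abbreviate $[\![X]\!]=2\int_0^\infty dt\,t^{-3}e^{-t}\langle\mathbb EX\rangle$. For $k\ge3$,

$$
0\le[\![S^k/k!]\!]\le c_k\langle w^k\rangle,\qquad c_k=\frac2{k(k-1)(k-2)},\qquad\sum_{k\ge3}c_k=\frac12 . \tag{20}
$$

The quadratic part of $\mathcal G$ is $\mathcal G_2=\frac58S^2-\frac12\Theta^2$. By Eq. (14), it combines with the counterterm to give

$$
\mathcal F_2=-c\,\langle w^2\rangle-\int_0^1d\xi\,(1+q)\langle w\ln(1-q\Delta)\,w\rangle, \tag{21}
$$

$$
c=-\int_0^1d\xi\,(1+q)\ln(1-q)=\frac{53}{18}-\frac{\sqrt3\,\pi}2=0.223745\ldots
$$

## V. Binding for all winding numbers

To prove Eq. (1) we must show that $\mathcal F(n)/n-\mathcal F(1)>1/500$. We separate a part of $\mathcal F/n$ that is monotone in $n$, and bound the remainder by the moments in Eq. (7).

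Equation (13) allows us to replace the second bracket of $\mathcal G$ by

$$
C_\alpha\cos\Theta-1+\alpha\tfrac S2,\qquad C_\alpha=\cosh\tfrac S2-\alpha\sinh\tfrac S2,
$$

with any $\alpha(t)$. For $\alpha=\tanh(t/4)\le t/4$ we have $0<C_\alpha\le1$ on $0\le S\le t$, so $C_\alpha\cos\Theta\ge C_\alpha-\Theta^2/2$. For $\alpha=0$ we have $C_0\ge1$, so $C_0\cos\Theta\le C_0-\Theta^2/2+\Theta^4/24$.

Let $H(S)$ be the sum of the terms of order four and higher in $e^S+\cosh(S/2)$, and define $\mathcal M=[\![H(S)]\!]$ and $\mathcal F_3=[\![S^3/6]\!]$. The two choices of $\alpha$ give

$$
-\big[\!\big[\tfrac t4\big(\sinh\tfrac S2-\tfrac S2\big)\big]\!\big]\le\mathcal F-\mathcal F_2-\mathcal F_3-\mathcal M\le[\![\Theta^4/24]\!].
$$

On the left we use $\langle\mathbb ES^k\rangle\le t^k\langle w^3\rangle$ and $\frac12\sum_{k=3,5,\ldots}2^{-k}/[k(k-1)]=0.01130\ldots<1/88$. On the right we use Eq. (17). Thus

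$$
-\frac{\mu_3}{88}\le\frac{\mathcal F-\mathcal F_2-\mathcal F_3-\mathcal M}n\le\frac{\mu_4}{96}. \tag{22}
$$

Next we show that $\mathcal M/n$ is nondecreasing in $n$. The tool is Prékopa's theorem that marginals of log-concave functions are log-concave [15], used in the manner of Anderson's inequality [16]. Since $H$ has positive coefficients, it suffices to treat $\langle\mathbb ES^k\rangle/n$. With $W_n(x)=w_n(\sqrt n\,x)$, this is an integral over $k$ loop times of

$$
\Big\langle\mathbb E\prod_{i=1}^kW_n(x+\beta\,\omega_{\tau_i})\Big\rangle,\qquad\beta=n^{-1/2}. \tag{23}
$$

Each profile is a positive superposition of indicator functions of centered disks. The area common to $k$ disks with centers $-\beta\omega_{\tau_i}$ is even and log-concave in $\beta$. It therefore cannot decrease when $\beta>0$ is lowered.

At fixed $\beta$, we then replace $W_m$ by $W_n$, for $n>m$, one factor at a time. Shift $x$ so that the factor in question has argument $x$. The Gaussian average of the other factors is a positive superposition of radial log-concave functions, and so is nonincreasing in $|x|$. By Eq. (8), $W_n$ has at least as much weight as $W_m$ in every centered disk. The replacement thus cannot lower the expression (23), and

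$$
\mathcal M(n)/n\ge\mathcal M(1). \tag{24}
$$

For the quadratic term, $y-y^2/2\le\ln(1+y)\le y$ gives

$$
0\le\frac{\mathcal F_2}n+c\mu_2+\frac{T_0}5\le\frac{17}{840}\frac{\langle(\Delta w)^2\rangle}n . \tag{25}
$$

For the cubic term, let $\psi=w^{3/2}$, and let $w_i$ and $\psi_i$ be the values at three independent, uniformly distributed loop times. Kober's inequality [17] for the difference of the arithmetic and geometric means states that

$$
\tfrac16\sum_{i<j}(\psi_i-\psi_j)^2\le\tfrac13\sum_iw_i^3-w_1w_2w_3\le\tfrac13\sum_{i<j}(\psi_i-\psi_j)^2 .
$$

We have $\mathcal F_3=\frac13\int dt\,e^{-t}\langle\mathbb E\,w_1w_2w_3\rangle$. The first formula in Eq. (14), applied to $\psi$, gives $\int dt\,e^{-t}\langle\mathbb E(\psi_1-\psi_2)^2\rangle=2\mathcal E$, where

$$
\mathcal E=\int_0^1d\xi\,\Big\langle\nabla\psi\cdot\frac q{1-q\Delta}\nabla\psi\Big\rangle .
$$

Consequently

$$
\langle w^3\rangle-2\mathcal E\le3\mathcal F_3\le\langle w^3\rangle-\mathcal E . \tag{26}
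$$

Dropping the denominator shows that $\mathcal E\le\frac38nT_1$. In the other direction, the Cauchy-Schwarz inequality gives $\int_0^1d\xi\,q/(1+qk^2)\ge(6+\frac65k^2)^{-1}$. We complete the square against $\frac18\nabla w$ and use Eq. (9) to obtain, for $n=1$,

$$
\mathcal E\ge\tfrac14\langle\nabla\psi\cdot\nabla w\rangle-\tfrac1{64}\big\langle6|\nabla w|^2+\tfrac65(\Delta w)^2\big\rangle\ge\tfrac38T_{1/2}-\tfrac3{40}T_0-\tfrac3{32}T_1 .
$$

Together with Eqs. (9), (22), (25) and (26), these bounds yield

$$
\frac{\mathcal F(n)-\mathcal M(n)}n\ge L=-c\mu_2+\frac{85}{264}\mu_3-\frac{T_0}5-\frac{T_1}4, \tag{27}
$$

$$
\mathcal F(1)-\mathcal M(1)\le U=-c\mu_2+\frac{\mu_3}3+\frac{\mu_4}{96}-\frac{41}{210}T_0-\frac{T_{1/2}}8+\frac{89}{672}T_1 . \tag{28}
$$

By Eq. (7), each of $L$ and $U$ equals a constant minus $\int_0^1\chi\,g\,dw$, with

$$
\begin{aligned}
\chi_L&=-c+\tfrac{85}{132}w+(1-w)\big(\tfrac15+\tfrac14w\big),\\
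\chi_U&=-c+\tfrac23w+\tfrac1{32}w^2+(1-w)\big(\tfrac{41}{210}+\tfrac18\sqrt w-\tfrac{89}{672}w\big).
\end{aligned}
$$

Using $w^2\le w\le\sqrt w$, both weights exceed $0.44w-0.03$. Their negative parts are therefore confined to $w<0.07$ and have integrals below $0.00103$. On that interval, each function in Eq. (10) differs from the corresponding $g$ by less than $0.16$. We may thus insert an upper bound for $g$ into $L$, or a lower bound into $U$, at a cost of less than $0.00017$. The resulting integrals involve only powers of $w$ or $h$ and are listed in Table I.

| | $\mu_2$ | $\mu_3$ | $\mu_4$ | $T_0$ | $T_{1/2}$ | $T_1$ | |
|---|---|---|---|---|---|---|---|
| $G_*$ | 0.515476 | 0.382653 | | 0.175850 | | 0.079620 | $L=-0.04721$ |
| $G_{1/18}$ | 0.422222 | 0.263889 | 0.191919 | 0.209722 | 0.139031 | 0.098695 | $U=-0.04976$ |
| $G_0$ | 0.400000 | 0.250000 | | 0.225000 | | 0.102273 | $L=-0.07957$ |

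*Table I: The moments of Eq. (7) for the comparison functions. They are rational numbers, shown rounded.*

For $n\ge2$, Eqs. (24), (27) and (28) now give

$$
\frac{\mathcal F(n)}n-\mathcal F(1)>-0.0474+0.0495>\frac1{500},
$$

which proves Eq. (1).

For the unit vortex, Eq. (20) gives $0\le\mathcal M(1)\le\frac{17}{96}\mu_4<0.0340$. The last two rows of the table then imply $-0.0798<\mathcal F(1)<-0.0155$. Substitution into Eq. (18) proves Eq. (4).

## VI. Large winding numbers

We now compare $\mathcal F$ with its locally constant field approximation, at first for an arbitrary BPS solution. The second bracket of $\mathcal G$ is the real part of $p(Z)=e^{-Z}-1+Z$ at $Z=S/2+i\Theta$. We split

$$
Z=w(x)Z_0+Z_1,\qquad Z_0=Z[1],\qquad Z_1=Z[w(x+\cdot)-w(x)],
$$

and expand in $Z_1$. The heat kernel of a uniform field [12] gives $\mathbb E\,p(wZ_0)=y\coth y-1$, with $y=tw/2$.

Since $|p''|\le1$ in the right half-plane, the second-order remainder is at most $|Z_1|^2/2$. Apply Parseval's identity in $x$ to the right side of Eq. (15). With $|e^{ik\cdot z}-1|\le|k\cdot z|$ and Eq. (16), the averaged remainder is at most $\frac{61}{1080}t^3\langle|\nabla w|^2\rangle$.

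The first-order term is $\langle\mathbb E\,p'(wZ_0)Z_1\rangle$. In momentum space, $Z_1$ is $w$ multiplied by $Z[e^{ik\cdot z}-1]$, with $Z$ extended linearly to complex functions of $z$. The sine part is odd under $\omega\to-\omega$ and drops out. For the cosine part we use $|\cos(k\cdot z)-1|\le(k\cdot z)^2/2$ and move one power of $|k|$ onto $p'(wZ_0)$, whose gradient is bounded by $|Z_0||\nabla w|$. By the Cauchy-Schwarz inequality and Eq. (16), this term is at most $\frac12\sqrt{37/840}\;t^3\langle|\nabla w|^2\rangle$ in magnitude.

The two coefficients add up to $0.161\ldots$, so

$$
\big|\langle\mathbb E\,p(Z)-(y\coth y-1)\rangle\big|\le\tfrac16t^3\langle|\nabla w|^2\rangle . \tag{29}
$$

Applying Jensen's inequality to the first bracket of $\mathcal G$, we arrive at

$$
\mathcal F\le\langle f(w)\rangle+\tfrac13\langle|\nabla w|^2\rangle,\qquad f(w)=-cw^2+\sum_{k\ge3}c_kw^k+f_{\rm EH}(w), \tag{30}
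$$

where

$$
f_{\rm EH}(w)=2\int_0^\infty\frac{dt}{t^3}\,e^{-t}\Big(y\coth y-1-\frac{y^2}3\Big)
$$

is an Euler-Heisenberg integral. At $w=1$ its bracket is $t/(e^t-1)-1+t/2-t^2/12$. Taking Mellin transforms term by term gives $f_{\rm EH}(1)=-\frac13-2\zeta'(-1)=-0.00249\ldots$, and hence

$$
f(1)=\tfrac16-c-2\zeta'(-1)=0.27376\ldots
$$

The partial fraction expansion

$$
y\coth y-1-\frac{y^2}3=-\sum_{j\ge1}\frac{2y^4}{\pi^2j^2(y^2+\pi^2j^2)}
$$

shows that $f_{\rm EH}(w)\le w^4f_{\rm EH}(1)$. Because $c_4+f_{\rm EH}(1)>0$, it follows that $f(w)\le f(1)w^2$. Equations (5) and (30) then give

$$
nf(1)-\mathcal F\ge\big(f(1)-\tfrac16\big)\langle w(1-w)\rangle\ge\tfrac1{10}\langle w(1-w)\rangle=\tfrac15\langle|D\phi|^2\rangle . \tag{31}
$$

Inserted into Eq. (18), this is Eq. (2).

For Eq. (3) we must show that $[nf(1)-\mathcal F(n)]/\sqrt n$ converges. With $V(u)=e^u-1-u$, the radial equation integrates to

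$$
u'(r)^2=2V(u)+2\int_r^\infty u'(\bar r)^2\,\frac{d\bar r}{\bar r}. \tag{32}
$$

Define $r_n$ by $w(r_n)=\frac12$ and put $z=r-r_n$. The planar wall $w_\infty=1-e^{u_\infty}$ is the solution of $u_\infty'=\sqrt{2V(u_\infty)}$ with $w_\infty(0)=\frac12$. Since $u'\ge\sqrt{2V(u)}$, the vortex approaches its limiting values on both sides at least as fast as the wall does. Therefore

$$
w\le Ce^{-z},\qquad1-w\le Ce^{z}, \tag{33}
$$

uniformly in $n$. Together with $\langle w\rangle=n$, this gives $r_n/\sqrt n\to2$. It also shows that $\langle w(1-w)\rangle$, $\langle|\nabla w|^2\rangle$ and $\langle|\nabla w|\rangle=\frac12\int w\,dr$ are $O(\sqrt n)$. Finally, since $ru'=\int_r^\infty w\,\bar r\,d\bar r$, the last term in Eq. (32) is $O(1/r_n)$ for bounded $z$. Hence $w\to w_\infty$ locally uniformly.

Let $\mathcal G_\infty(t)$ be the value of $\mathbb E\mathcal G$ for $w\equiv1$. Then

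$$
nf(1)-\mathcal F=2\int_0^\infty\frac{dt}{t^3}\,e^{-t}\Big\langle w\,\mathcal G_\infty-\mathbb E\mathcal G-\frac{t^2}2w(1-w)\int_0^1d\xi\,(1+q)e^{tq}\Big\rangle . \tag{34}
$$

At fixed $t$, $\mathcal G$ is a Lipschitz function of $Z$. We apply Eq. (15) to the difference between the vortex and the planar wall, and to its difference from the constants zero and one. This shows that the density in Eq. (34) converges at each $z$ and, by Eq. (33), is bounded by $C_te^{-|z|}$. Since $\langle\cdot\rangle=\frac12\int(r_n+z)\,dz\,(\cdot)$, the spatial integral divided by $\sqrt n$ converges for each $t$.

It remains to dominate the $t$ integral. For the powers of $S$ we have

$$
0\le\langle\mathbb E(t^{k-1}S-S^k)\rangle\le(k-1)t^{k-2}\langle\mathbb E\,S(t-S)\rangle,
$$

$$
t^{-2}\langle\mathbb E\,S(t-S)\rangle=\langle w(1-w)\rangle+\int_0^1d\xi\,\langle w(1-e^{tq\Delta})w\rangle .
$$

The last integral is a mean squared increment of $w$. It is bounded both by $Ct\langle|\nabla w|^2\rangle$ and, because $0\le w\le1$, by $C\sqrt t\,\langle|\nabla w|\rangle$. The terms with $k\ge3$ thus contribute at most $C\sqrt n\,(1+t)^{-3/2}$ to the $t$ integrand.

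By Eq. (29), the $k=2$ term and the magnetic term together contribute $\frac7{12}t^2\langle w(1-w)\rangle+O\big((t^3+t^4)\sqrt n\big)$ to the spatial integral. The counterterm cancels the $t^2$ part and leaves $O(t^3e^{t/4}\sqrt n)$. Dominated convergence now establishes the limit.

To bound the limit, note that $2V\le w^2/(1-w)$, so

$$
\lim_{n\to\infty}\frac{\langle w(1-w)\rangle}{\sqrt n}=\int_0^1\frac{w\,dw}{\sqrt{2V}}\ge\frac23 .
$$

Equation (31) then gives $\sigma\ge e^2v^2/60\pi$, which completes the proof of Eq. (3).

This result also excludes further decay channels. The quantity $E(m)/m-\epsilon$ is positive for every $m$ and asymptotic to $\sigma/\sqrt m$. For any $\kappa<1$, a vortex with sufficiently large $n$ is therefore lighter than every collection of separated symmetric vortices with total winding $n$ and individual windings at most $\kappa n$.

## VII. Comparison with numerical results

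Reference [6] reports $E(1)=+0.0284\,e^2v^2$ and a binding energy per unit winding of $0.11\,e^2v^2$ at $n=4$. The first value lies outside the range in Eq. (4). The second exceeds the maximum $E(1)-\epsilon<0.029\,e^2v^2$ allowed by Eqs. (2) and (4).

A possible origin is a sign in the radial equations. The coupling $D_-\phi$ has angular dependence $e^{i(n-1)\varphi}$. It links a gauge wave of angular momentum $\ell+1$ to a Higgs wave with centrifugal term $(\ell+ng)^2/r^2$, whereas the equations printed in Refs. [6,7] contain $(\ell-ng)^2/r^2$. The translational zero mode $(D_-\phi,\,w)$ decides between the two. It has $\ell=-1$ and a Higgs component proportional to $r^{n-1}$ at the origin, which only the first form permits. We cannot tell whether the printed sign entered the numerical work.

Other renormalization conditions can split the pole masses, $M_H^2/M_A^2=1+\delta$ with $\delta=O(e^2)$. Up to terms proportional to $n$, this adds $\pi v^2\delta\,\langle w^2\rangle$ to the energy. Table I shows that $\mu_2(n)>\mu_2(1)$, so Eq. (1) persists for $\delta<0$. Since $\mu_2(n)\to1$, very large vortices and unit vortices have equal energy per unit flux at

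$$
\delta_*=\frac{E(1)-\epsilon}{\pi v^2\,[1-\mu_2(1)]},\qquad0.012\,e^2<\delta_*<0.016\,e^2 .
$$

According to Eq. (42) of Ref. [7], the conditions used there correspond to $\delta\approx0.0064\,e^2$. Large vortices are therefore bound in that scheme as well.

## VIII. Conclusions

For equal Higgs and gauge pole masses, one-loop corrections make every symmetric ANO vortex with $n\ge2$ lighter than $n$ separated unit vortices. The VPE is not linear in $n$. At large winding number it consists of a bulk term, known in closed form, and a positive term proportional to the circumference of the core. The wall around the core has no tension classically at the BPS point, but acquires one from quantum fluctuations. Measured by the energy per unit flux, the boundary between type I and type II behavior moves to a Higgs mass slightly above the gauge mass.

The constant in Eq. (1) and the lower bound on $\sigma$ are not sharp. We have also not excluded every fission channel at every $n$, for example the emission of one unit vortex when $n\ge3$. That would follow if the monotonicity established here for $\mathcal M/n$ could be extended, in strict form, to all of $\mathcal F/n$.
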